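\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}

\title{Proper $3$-colorings of $\Z^2$ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Proper $3$-colorings of $\Z^2$ are the tilings of the plane by a set of $18$ Wang tiles. We charge one unit of energy for each mismatch between tiles, and show that at every positive temperature there is a unique periodic Gibbs measure. It is a finitary factor of an i.i.d.\ process, and in particular Bernoulli. The proof uses a hidden continuous symmetry of $3$-colorings and an exact coupling with an Ashkin--Teller model. The symmetry also excludes long-range order, at all temperatures, for the $3$-state Potts antiferromagnet with a small explicit next-nearest-neighbor coupling.
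\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be the measure of maximal entropy for proper $3$-colorings of the square lattice. Ray and Spinka~\cite{RS} proved that $\mu$ is \textbf{Bernoulli}, that is, isomorphic to an i.i.d.\ process. Their proof lifts a coloring to a height function, and they left open what happens at positive temperature, where no such lift exists. Since $\mu$ is critical, it cannot be perturbed by a low-temperature expansion. In this paper we treat all positive temperatures, for the Hamiltonian that arises when colorings are viewed as tilings.

Each edge of $\Z^2$ consists of two \textbf{half-edges}. A \textbf{tile} assigns colors from $\Z_3=\{0,1,2\}$ to the four half-edges at a vertex, so that perpendicular half-edges get different colors. There are $18$ tiles. A configuration $\sigma$ places a tile at every vertex, and an edge is a \textbf{mismatch} if its two halves have different colors. The midpoints of the edges form a rotated square lattice, and the configurations without mismatches are exactly the proper $3$-colorings of that lattice. The \textbf{tile model} at inverse temperature $\beta$ gives weight $e^{-\beta}$ to each mismatch. A mismatch can carry a vortex, around which the height changes by $\pm6$.

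A measure is \textbf{periodic} if it is invariant under a finite-index group of translations. It is a \textbf{finitary factor of i.i.d.}\ if it is the image of i.i.d.\ variables under a translation-equivariant map for which the output at the origin is almost surely determined by reading the input in a finite (random) box. Such a measure is Bernoulli~\cite{OW}.

\begin{thm}\label{thm:main}
For every $0\le\beta<\infty$, the tile model has exactly one periodic Gibbs measure $\mu_\beta$. This measure is a finitary factor of i.i.d., and hence Bernoulli. As $\beta\to\infty$, it converges to $\mu$.
\end{thm}

By uniqueness, $\mu_\beta$ is invariant under all permutations of the colors and all symmetries of the lattice, and the free energy is differentiable in $\beta$.

The key observation is that the indicator of a properly colored $4$-cycle is invariant under a circle of linear maps which interpolates between the cyclic shifts of the three colors. These maps do not act on configurations, but they suffice for a Mermin--Wagner theorem. The same symmetry is present in some pair interactions. Color the faces of $\Z^2$ as a chessboard, and give a configuration $\sigma\in\Z_3^{\Z^2}$ the formal weight
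\begin{equation}\label{eq:potts}
\exp\Big(-\beta\sum_{u\sim v}\1_{\{\sigma_u=\sigma_v\}}+\gamma\sum_{u\times v}\1_{\{\sigma_u=\sigma_v\}}\Big),
\end{equation}
where the first sum is over the edges and the second is over the diagonals of the black faces.

\begin{thm}\label{thm:potts}
Let $0\le\beta<\infty$, let $w=e^{-\beta}$, and define $\gamma$ by
\begin{equation}\label{eq:gamma}
(1+w^2)e^{2\gamma}-e^{\gamma}=\frac{2w}{1+w}.
\end{equation}
Then every Gibbs measure for \eqref{eq:potts}, periodic or not, is invariant under cyclic shifts of the colors. Moreover, there are $C,\alpha>0$ such that, in a box of radius $n$ with any boundary condition, each color appears at the center with probability within $Cn^{-\alpha}$ of $1/3$.
\end{thm}

The solution of \eqref{eq:gamma} satisfies $0\le\gamma\le\min\{2e^{-\beta},\log\frac43\}$. The added term is thus small, and it favors the staggered order which the theorem excludes.

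Let us be explicit about what is not proved. The question in~\cite{RS} was posed for the nearest-neighbor Potts antiferromagnet, which is \eqref{eq:potts} with $\gamma=0$. That model has the same ground states as the tile model, but it lacks the symmetry (see \eqref{eq:imbalance}), and the question remains open for it. We also do not prove exponential decay of correlations for the tile model, or exclude non-periodic Gibbs measures.

\medbreak
\noindent\textbf{Related results.}
At zero temperature, the height function is delocalized~\cite{CPST} with logarithmic variance~\cite{DHLRR}, and its Gaussian free field limit has recently been addressed in~\cite{DKLM,OAI}. At positive temperature, vortices are predicted to destroy criticality and leave a disordered phase~\cite{NNS,SS,CJS}. For the Potts antiferromagnet this is known at high temperature; see, e.g.,~\cite{GJMP}. We know of no earlier result valid at all positive temperatures for any of the models above.

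Our symmetry has relatives in the physics literature. Vernier, O'Brien and Fendley~\cite{VOF,OF} studied three-state quantum chains with a $U(1)$ symmetry, and Jacobsen and Saleur~\cite{JS} found extra symmetries on the antiferromagnetic critical line of the Potts model. The idea that a discrete model can share its expansion with a continuous one goes back at least to~\cite{DMNS}. We have not found the balance condition of Section~\ref{sec:balanced}, or the coupling of Theorem~\ref{thm:coupling}, in the literature.

Several of our tools are standard. We use the complex rotations of McBryan and Spencer~\cite{MS}, the Kempe clusters of Wang, Swendsen and Koteck\'y~\cite{WSK}, and uniform even subgraphs~\cite{GJ}. We also use the random-cluster representation of the Ashkin--Teller model~\cite{PV} (see~\cite{Ryan} for an eight-vertex version), and monotone coupling from the past~\cite{BS,HJL,HS}. Coding a gradient in place of the spins is an idea from~\cite{RS2}.

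\section{Balanced weights}\label{sec:balanced}

In this section the colors sit on the edges of $\Z^2$. Each vertex carries the weight $V(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$, where $\sigma_1,\dots,\sigma_4$ are the colors of its edges in cyclic order. Let $\zeta=e^{2\pi i/3}$, and write $\sigma+1$ for the configuration in which every color is increased by one.

\begin{defn}
A function $V\colon\Z_3^4\to[0,\infty)$ is \textbf{balanced} if $V(\sigma+1)=V(\sigma)$ and
\begin{equation}\label{eq:balanced}
\sum_{\sigma\in\Z_3^4}V(\sigma)\,\zeta^{\sigma_j+\sigma_k+\sigma_l}=0\qquad\text{for all distinct }j,k,l.
\end{equation}
\end{defn}

Suppose that $V$ is invariant under permutations of the colors and symmetries of the square. It then takes at most six values, and the sum in \eqref{eq:balanced} equals
\begin{equation}\label{eq:six}
3\,(V_{0000}-V_{0001}-2V_{0011}-V_{0101}+2V_{0012}+V_{0102}).
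\end{equation}
To see this, note that $\zeta^{\sigma_j+\sigma_k+\sigma_l}$ has real part $1$ if the three colors are all equal or all distinct, and $-\frac12$ otherwise. The tiles are the patterns $0101$ and $0102$, so \emph{the indicator of the set of tiles is balanced}.

Let $\Lambda_n=[-n,n]^2\cap\Z^2$. Let $\E^\xi_n$ denote expectation when the edges with both ends in $\Lambda_n$ are colored according to the weights $V$, and the other edges are colored by $\xi$.

\begin{prop}\label{prop:MW}
Let $V$ be balanced and strictly positive. There is $\alpha>0$ such that for every local function $F$ there is $C_F$ with
\[ \big|\E^\xi_n[F(\sigma+1)-F(\sigma)]\big|\le C_F\,n^{-\alpha}\qquad\text{for all $n$ and $\xi$.}\]
In particular, every Gibbs measure is invariant under $\sigma\mapsto\sigma+1$.
\end{prop}

\begin{proof}
For $k\in\{-1,0,1\}$, let $\chi_k(a)=\zeta^{ka}$. For $\theta\in\C$, define a linear map $R_\theta$ on functions on $\Z_3$ by
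\[ R_\theta\chi_k=e^{ik\theta}\chi_k. \]
For real $\theta$, it takes real functions to real functions. For every $\theta$, it preserves the bilinear form $\sum_a f(a)g(a)$, since $\chi_k$ pairs only with $\chi_{-k}$.

The \textbf{charge} of a product $\chi_{k_1}(\sigma_1)\cdots\chi_{k_r}(\sigma_r)$ is the integer $k_1+\dots+k_r$. As $V(\sigma+1)=V(\sigma)$, the expansion of $V$ in these products involves only the charges $0$ and $\pm3$. Condition \eqref{eq:balanced} says that the terms of charge $\pm3$ vanish. Thus
\begin{equation}\label{eq:symmetry}
R_\theta^{\otimes4}V=V\qquad\text{for all }\theta\in\C.
\end{equation}
For each $\sigma$, the ratio $(R_{\theta_1}\otimes\dots\otimes R_{\theta_4}V)(\sigma)/V(\sigma)$ is an entire function of $(\theta_1,\dots,\theta_4)$. It is real at real arguments and equals $1$ at the origin, so its linear term is imaginary at imaginary arguments. By \eqref{eq:symmetry}, it depends only on the differences of the $\theta_j$. Hence there is $C_0\ge1$ such that
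\begin{equation}\label{eq:cost}
|R_{\theta_1}\otimes\dots\otimes R_{\theta_4}V|\le e^{C_0\delta^2}\,V
\end{equation}
pointwise, whenever the $\theta_j$ are imaginary and differ by at most $\delta\le1$.

It suffices to bound $\E^\xi_nF$ when $F(\sigma+1)=\zeta^{\pm1}F(\sigma)$. Suppose that $F$ depends on the edges with both ends in $\Lambda_m$, where $1\le m<n$. Sum $F\prod_{v\in\Lambda_m}V$ over these edges, to get a function $G$ of the colors on the edges leaving $\Lambda_m$. Let $G_0>0$ be the same sum without $F$. We have $G=\sum_qG^{(q)}$, where $G^{(q)}$ has charge $q$ and the sum is over finitely many $q\equiv\pm1 \pmod 3$. In particular $q\ne0$. Also, $|G^{(q)}|\le C_FG_0$.

Fix $q$, and consider the sum $Z_q$ of $G^{(q)}\prod_{v\in\Lambda_n\setminus\Lambda_m}V$ over the remaining free edges. Each of these edges occurs in exactly two factors, so applying $R_{\theta_e}$ to the variable $\sigma_e$ in both factors does not change $Z_q$. Let $|e|$ be the larger $\ell^\infty$-norm of the endpoints of $e$, and take
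\[ \theta_e=i\,\varepsilon\operatorname{sgn}(q)\log\frac{n+1}{|e|},\qquad \varepsilon=\frac1{16C_0}. \]
This vanishes on the edges leaving $\Lambda_n$, and it multiplies $G^{(q)}$ by $(\frac{m+1}{n+1})^{\varepsilon|q|}$. There are $8r$ vertices of norm $r$, and at each of them \eqref{eq:cost} holds with $\delta=\varepsilon/r$. Writing $Z$ for the partition function, we get
\[ |Z_q|\le C_F\Big(\frac{m+1}{n+1}\Big)^{\varepsilon}\,n^{8C_0\varepsilon^2}\,Z\le C_F'\,n^{-\varepsilon/2}Z. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
Every site lies in two black faces, and every edge lies in one. Taking the black faces as the vertices of a new square lattice puts \eqref{eq:potts} in the setting of this section. With $u=e^\gamma$, the six values in \eqref{eq:six} are $w^4u^2$, $w^2u$, $w^2$, $u^2$, $w$ and $u$, in that order. The bracket in \eqref{eq:six} is therefore
\[ (1-w)\big[2w+(1+w)u-(1+w)(1+w^2)u^2\big], \]
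which vanishes by \eqref{eq:gamma}. Now apply Proposition~\ref{prop:MW}.
\end{proof}

For $\gamma=0$, the same bracket equals
\begin{equation}\label{eq:imbalance}
w(1-w)^2(2+w),
\end{equation}
which vanishes only at zero and infinite temperature.

We return to the tile model. Up to a constant factor, the weight of an edge whose halves have colors $a$ and $a'$ is
\begin{equation}\label{eq:kernel}
K_t(a,a')=t\,\1_{\{a=a'\}}+\frac{1-t}3,\qquad t=\frac{1-e^{-\beta}}{1+2e^{-\beta}}\in[0,1).
\end{equation}

\begin{corollary}\label{cor:tiles}
In every Gibbs measure of the tile model, the color of each half-edge is uniform on $\Z_3$.
\end{corollary}

\begin{proof}
We have $K_t\chi_0=\chi_0$ and $K_t\chi_{\pm1}=t\chi_{\pm1}$. Hence $K_t=K_{\sqrt t}K_{\sqrt t}$, and the function $V=K_{\sqrt t}^{\otimes4}\1_{\mathrm{tiles}}$ is balanced and strictly positive. Given the tiles, independently give each edge a middle color $c$, with probability proportional to $K_{\sqrt t}(a,c)K_{\sqrt t}(c,a')$. The middle colors form a Gibbs measure for $V$, so their law is invariant under adding one. Given the middle colors, the tiles are independent, and their conditional laws commute with adding one.
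\end{proof}

\section{Proof outline}

The case $\beta=0$ of Theorem~\ref{thm:main} is trivial, so from now on $0<t<1$. We describe a way of sampling the tile model from a spin model, and then reduce Theorem~\ref{thm:main} to two statements about this construction.

\subsection{Kempe clusters}
Following \eqref{eq:kernel}, we let each edge be either \textbf{intact}, with weight $t\1_{\{a=a'\}}$, or \textbf{cut}, with weight $(1-t)/3$. We call the resulting model the \textbf{cut model}. A half-edge is \textbf{vacant} if it has color $0$, and \textbf{occupied} otherwise. The \textbf{skeleton} $\kappa$ records which half-edges are vacant and which edges are cut. In a skeleton, no two perpendicular half-edges at a vertex are vacant, and the halves of an intact edge are both vacant or both occupied.

Give each occupied half-edge a sign. The colors $1,2$ have signs $+,-$ on horizontal half-edges, and $-,+$ on vertical ones. The remaining constraints then say that perpendicular occupied half-edges at a vertex have the same sign, and that so do the halves of an intact occupied edge.

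This defines a graph $G(\kappa)$. A vertex of $\Z^2$ with at most one vacant half-edge gives one node, containing all its occupied half-edges. A vertex with two opposite vacant half-edges gives two nodes, one for each occupied half-edge. The edges of $G(\kappa)$ are the intact occupied edges, and its components are the \textbf{Kempe clusters}. A configuration of the cut model is exactly a skeleton together with one sign for each Kempe cluster.

\subsection{The spin model}\label{sec:spin}
The \textbf{spin model} has a spin $s_v=\pm1$ at each vertex and a spin $\tau_f=\pm1$ at each face of $\Z^2$. An edge $e=uv$ between faces $f$ and $g$ has weight
\begin{equation}\label{eq:spin}
\begin{cases}1+\frac t2s_us_v&\text{if }\tau_f=\tau_g,\\ \frac t2&\text{if }\tau_f\ne\tau_g.\end{cases}
\end{equation}
This is an Ashkin--Teller model in which one of the two spins has been dualized. Let $Y$ be the set of edges with $\tau_f\ne\tau_g$. The \textbf{corner spins} are the products $b_{v,f}=s_v\tau_f$, for $v$ incident to $f$.

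Let $o_e=1$ for horizontal edges and $o_e=-1$ for vertical ones. The half of $e$ at $v$ is \textbf{permitted} if $e\notin Y$ and $o_es_v\tau_f=1$, where $f$ is either face at $e$. Given the spins, we sample a skeleton independently on each edge, allowing only permitted half-edges to be vacant. An edge of $Y$ is always intact and occupied. For any other edge, the probabilities are proportional to the following weights:
\begin{equation}\label{eq:rule}
\begin{array}{ll}
\text{intact and occupied:}& t/2,\\
\text{intact and vacant:}& 4t,\\
\text{cut, with a given set of $j$ vacant halves:}& 2^j(1-t)/3.
\end{array}
\end{equation}
This rule depends only on the four corner spins at the edge.

\begin{thm}\label{thm:coupling}
Sample $(\tau,s)$ from a periodic Gibbs measure of the spin model, and then sample $\kappa$ by \eqref{eq:rule}. Almost surely, all Kempe clusters are finite. Giving them independent uniform signs yields a periodic Gibbs measure of the tile model. Every periodic Gibbs measure of the tile model arises in this way.
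\end{thm}

\begin{thm}\label{thm:corner}
The corner spins have the same law under all periodic Gibbs measures of the spin model. This law is a finitary factor of i.i.d.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Periodic Gibbs measures exist by compactness. By Theorems~\ref{thm:coupling} and~\ref{thm:corner}, they all arise from one law of corner spins by one procedure, so they coincide. The skeleton is a local function of the corner spins and of fresh i.i.d.\ variables. A Kempe cluster is finite, so it can be explored, and its sign can be read from a fresh variable at its lexicographically first half-edge. A composition of finitary maps is finitary, so $\mu_\beta$ is a finitary factor of i.i.d. The limit $\beta\to\infty$ is treated in Section~\ref{sec:limit}.
\end{proof}

\subsection{Preliminary results}
By a \textbf{model} we mean finite-valued variables on the vertices, edges and faces of $\Z^2$, with nonnegative translation-invariant weights of finite range. For a periodic measure $\nu$, let $P(\nu)$ be its entropy per vertex $h(\nu)$, plus the expected logarithm of the weights per vertex. An \textbf{equilibrium measure} is a periodic measure maximizing $P$. We use the variational principle in the following form.

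\begin{thm}[{\cite[Chapter 4]{Ruelle}, \cite[Chapter 15]{Georgii}}]\label{thm:VP}
Every equilibrium measure is a Gibbs measure. If all weights are strictly positive, then every periodic Gibbs measure is an equilibrium measure.
\end{thm}

A \textbf{local extension} of a model is obtained by writing each vertex weight, or each edge weight, as a sum over a new variable attached to that vertex or edge. For example, the cut model is a local extension of the tile model.

\begin{lemma}\label{lem:local}
The equilibrium measures of a local extension are exactly the measures obtained as follows. Take an equilibrium measure of the original model, and sample the new variables conditionally independently, with probabilities proportional to their weights.
\end{lemma}

\begin{proof}
The value of $P$ in the extension is its value at the marginal, minus the conditional relative entropy per vertex of the new variables with respect to this product law. Relative entropy with respect to a product law is nonnegative and superadditive. For a periodic measure, its density therefore vanishes only if the two conditional laws agree.
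\end{proof}

\subsection{Proof strategy}
Corollary~\ref{cor:tiles} is used twice. It first shows that Kempe clusters are finite. We may then trade their signs for a uniform even subgraph $Y$, which we regard as the domain walls of $\tau$. After this exchange, one extra spin per vertex makes the edges of the skeleton independent, and summing over them leaves \eqref{eq:spin}. This proves Theorem~\ref{thm:coupling}.

The spin model has a monotone percolation representation, although the tile model has no evident monotonicity. Its extreme states can both be turned back into Gibbs measures of the tile model. The second use of Corollary~\ref{cor:tiles} is that a half-edge is vacant with probability $1/3$ in both. This forces the extreme states to coincide, and coupling from the past then leads to Theorem~\ref{thm:corner}.

\section{Proof of Theorem~\ref{thm:coupling}}

\subsection{From signs to face spins}
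The \textbf{wall model} has as its variables a skeleton $\kappa$ and face spins $\tau$. We require that $Y$ be an even subgraph of $G(\kappa)$, meaning that it consists of intact occupied edges and has even degree at every node. The weights are those of the cut model, multiplied by $2$ for each node and by $\frac12$ for each edge of $G(\kappa)$.

\begin{prop}\label{prop:wall}
The equilibrium measures of the cut model and of the wall model have the same set of skeleton marginals. Under each of these marginals, all Kempe clusters are finite. An equilibrium measure of the cut model is obtained from its skeleton marginal by giving the clusters independent uniform signs, and every such marginal yields an equilibrium measure in this way.
\end{prop}

\begin{proof}
Let $\rho$ be a periodic law on skeletons. Let $N$, $M$ and $k$ be the expected numbers per vertex of nodes, edges and finite components of $G(\kappa)$. Let $W(\rho)$ be the expected logarithm per vertex of the weights of the cut model, which depends only on the skeleton. Set
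\[ \Phi(\rho)=h(\rho)+W(\rho)+k\log2. \]
The restriction of $G(\kappa)$ to $\Lambda_n$ has only $O(n)$ components that reach the boundary. Hence, in any periodic measure of the cut model with marginal $\rho$, the conditional entropy per vertex of the signs is at most $k\log2$. So $P\le\Phi(\rho)$. Equality holds when the finite clusters get independent uniform signs, whatever periodic rule is used on the infinite ones. The skeleton marginals of the equilibrium measures of the cut model are therefore the maximizers of $\Phi$.

Let $\rho$ be a maximizer. Give the finite clusters independent uniform signs, and give the infinite clusters the sign $+$. This is an equilibrium measure, so its tiles form a Gibbs measure. For a horizontal half-edge, the probability of color $1$ minus that of color $2$ is the probability of lying in an infinite cluster. For a vertical half-edge the colors are exchanged. By Corollary~\ref{cor:tiles}, there are no infinite clusters. Changing the sign of a finite cluster preserves the weights, so in every equilibrium measure the signs are independent and uniform, by the Gibbs property.

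We turn to the wall model. A finite graph with $N'$ nodes, $M'$ edges and $k'$ components has $2^{M'-N'+k'}$ even subgraphs. The restriction of $Y$ to $\Lambda_n$ is even except at $O(n)$ boundary nodes, and it determines $\tau$ in $\Lambda_n$ up to $O(n)$ bits. So the conditional entropy per vertex of $\tau$ given $\kappa$ is at most $(M-N+k)\log2$. The extra weights contribute $(N-M)\log2$, and again $P\le\Phi(\rho)$.

If all clusters are finite, equality can be achieved. Choose a uniform even subgraph of each cluster independently, and let $\tau$ be one of the two spin configurations with these walls, chosen uniformly. The entropy bound is attained because the clusters that leave $\Lambda_n$ occupy expected volume $o(n^2)$ in it. This applies to every maximizer of $\Phi$. Hence the skeleton marginals of the equilibrium measures of the wall model are also the maximizers of $\Phi$.
\end{proof}

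\subsection{From the wall model to the spin model}
We now write the vertex weight of the wall model as a sum over $s_v$.

\begin{lemma}\label{lem:vertex}
Fix $\tau$ and a vertex $v$. For either value of $s_v$, exactly half of the half-edges at $v$ outside $Y$ are permitted. Moreover, for any set $S$ of half-edges at $v$,
\begin{equation}\label{eq:vertex}
\sum_{s_v=\pm1}2^{|S|}\,\1_{\{\text{all half-edges of $S$ are permitted}\}}
\end{equation}
is the vertex weight of the wall model when $S$ is the set of vacant half-edges at $v$.
\end{lemma}

\begin{proof}
The constraints at $v$ are that $S$ avoids $Y$, that $S$ contains no perpendicular pair, and that $Y$ has degree $0$ at $v$ if $|S|=2$. When they hold, the vertex weight is $2$ if $|S|\le1$ and $4$ if $|S|=2$. Otherwise it is $0$.

If $Y$ has degree $0$ at $v$, the two values of $s_v$ permit the horizontal pair and the vertical pair of half-edges, respectively. If $Y$ turns at $v$, the other two half-edges see the same $\tau$ and have opposite $o_e$. If $Y$ goes straight through $v$, they see opposite $\tau$ and have the same $o_e$. In both of these cases, each value of $s_v$ permits exactly one of the two, and the two values permit different ones. If $Y$ has degree $4$, nothing is permitted. In each case \eqref{eq:vertex} equals the vertex weight.
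\end{proof}

Thus the wall model has a local extension with variables $(\kappa,\tau,s)$. In it, assign the factor $2$ of each vacant half-edge to its edge. Given $(\tau,s)$, the weight then factorizes over the edges. An edge of $Y$ has weight $t/2$, and the other edges have the weights \eqref{eq:rule}.

For an edge $uv\notin Y$ with $p$ permitted halves, the sum of the weights \eqref{eq:rule} is
\begin{equation}\label{eq:edge}
\frac t2+4t\,\1_{\{p=2\}}+3^p\,\frac{1-t}3\;=\;3^{p-1}\Big(1+\frac t2s_us_v\Big),
\end{equation}
since $s_u\ne s_v$ exactly when $p=1$. The factor $3^{p-1}$ consists of $3^{1/2}$ for each permitted half and $3^{-1/2}$ for each other half. By Lemma~\ref{lem:vertex}, these factors cancel at every vertex, so they may be dropped. What remains is \eqref{eq:spin}. The $(\kappa,\tau,s)$-model is therefore a local extension of the spin model as well, with sampling rule \eqref{eq:rule}.

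\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
The tile model and the spin model have positive weights, so their periodic Gibbs measures are their equilibrium measures. Apply Lemma~\ref{lem:local} to the two descriptions of the $(\kappa,\tau,s)$-model. It shows that the laws of $(\kappa,\tau)$ produced by \eqref{eq:rule} are exactly the equilibrium measures of the wall model. The theorem now follows from Proposition~\ref{prop:wall}, and from Lemma~\ref{lem:local} applied to the cut model.
\end{proof}

\section{Proof of Theorem~\ref{thm:corner}}

\subsection{A monotone representation}
We extend the spin model by a variable $\omega_e\in\{-1,0,1\}$ on each edge $e=uv$ with faces $f,g$. The three values have the respective weights
\begin{equation}\label{eq:omega}
\frac t2,\qquad (1-t)\,\1_{\{\tau_f=\tau_g\}},\qquad t\,\1_{\{\tau_f=\tau_g\}}\1_{\{s_u=s_v\}},
\end{equation}
which add up to \eqref{eq:spin}. In this section, ``equilibrium measure'' refers to this local extension unless we say otherwise.

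The \textbf{vertex clusters} are the components of the graph of edges with $\omega_e=1$. The \textbf{face clusters} are the components of the dual graph in which two faces are joined when the edge between them has $\omega_e\ge0$. Both kinds of connectivity are increasing in $\omega$. The spins are constant on clusters. By the Gibbs property, given $\omega$ and the spins of the infinite clusters, the spins of the finite clusters are independent and uniform.

Resetting the spins of all infinite clusters to $+1$ preserves the weights. It also preserves the entropy per vertex, since only $O(n)$ bits are needed to pass between the two configurations in $\Lambda_n$. So it turns an equilibrium measure into another one with the same law of $\omega$. We call the result \textbf{aligned}.

In an aligned measure, condition on $\omega$ off $e$, and apply the Gibbs property to $\omega_e$ together with the spins of the finite clusters at $e$. We find that $\omega_e$ takes the values $-1,0,1$ with probabilities proportional to
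\begin{equation}\label{eq:conditional}
\frac t2,\qquad(1-t)A,\qquad tAB.
\end{equation}
Here clusters are computed without $e$, and all infinite clusters of the same kind are counted as one. We set $A=1$ if $f,g$ are in the same face cluster, and $A=\frac12$ otherwise. Likewise, $B=1$ if $u,v$ are in the same vertex cluster, and $B=\frac12$ otherwise. The ratios of consecutive terms in \eqref{eq:conditional} increase with $\omega$, so this conditional law is stochastically increasing in $\omega$.

Let $E_n$ be the set of edges with an endpoint in $\Lambda_n$. Let $\phi_n^\pm$ be the law with $\omega\equiv\pm1$ outside $E_n$ and conditional probabilities \eqref{eq:conditional} on $E_n$. By monotonicity, $\phi_n^+$ decreases and $\phi_n^-$ increases to translation-invariant limits $\phi^+$ and $\phi^-$. Every law satisfying \eqref{eq:conditional} lies stochastically between these limits.

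Both $\phi^+$ and $\phi^-$ are marginals of equilibrium measures. Indeed, add spins to $\phi_n^\pm$, independent and uniform on finite clusters and equal to $+1$ on infinite ones. The resulting measure satisfies the Gibbs conditions inside $\Lambda_{n-1}$. Take a limit point, and then a limit point of its averages over translations. This is a translation-invariant Gibbs measure with $\omega$-marginal $\phi^\pm$, and it is an equilibrium measure by Theorem~\ref{thm:VP} and Lemma~\ref{lem:local}.

\subsection{Uniqueness of the percolation}
Given an equilibrium measure, we sample $\kappa$ by \eqref{eq:rule}, conditionally independently of $\omega$. Fix an edge $e$, an endpoint $v$ of $e$, and a face $f$ at $e$. Let $I$ be the indicator that the half of $e$ at $v$ is vacant.

\begin{lemma}\label{lem:identity}
In every equilibrium measure,
\begin{equation}\label{eq:identity}
\E[I\mid\tau,s]=\tfrac13\,\E\big[(1+\omega_e)(1+o_es_v\tau_f)\mid\tau,s\big].
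\end{equation}
Consequently, $\E[\omega_e]=0$ and $\E[(1+\omega_e)s_v\tau_f]=0$.
\end{lemma}

\begin{proof}
If the half-edge is not permitted, both sides of \eqref{eq:identity} vanish; note that $\omega_e=-1$ on $Y$. Suppose that it is permitted. By \eqref{eq:rule} and \eqref{eq:edge}, the left side is
\[ \frac{4t+2(1-t)}{3(1+t/2)}=\frac23\cdot\frac{1+t}{1+t/2}\quad\text{if }p=2,\qquad\qquad \frac23\cdot\frac{1-t}{1-t/2}\quad\text{if }p=1. \]
By \eqref{eq:omega}, the conditional mean of $1+\omega_e$ in these two cases is $\frac{1+t}{1+t/2}$ and $\frac{1-t}{1-t/2}$. This proves \eqref{eq:identity}.

By Theorem~\ref{thm:coupling} and Corollary~\ref{cor:tiles}, $\E I=\frac13$. Hence
\[ \E[\omega_e]+o_e\,\E[(1+\omega_e)s_v\tau_f]=0. \]
Replacing $s$ by $-s$ gives another equilibrium measure, in which the second term changes sign. So both terms vanish.
\end{proof}

\begin{lemma}\label{lem:unique}
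Under every equilibrium measure, $\omega$ has the same law $\phi$. This law is invariant under $\omega\mapsto-\omega$, and it is a finitary factor of i.i.d.
\end{lemma}

\begin{proof}
The laws $\phi^-$ and $\phi^+$ are stochastically ordered, and by Lemma~\ref{lem:identity} they give every $\omega_e$ the same mean. They are therefore equal to a single law $\phi$. The first claim follows by aligning the given equilibrium measure.

Suppose that $\omega$ is constant and equal to $\pm1$ outside $E_n$. Let $B^\pm$ be $1$ if $u$ and $v$ are joined off $e$ by a path of edges with $\omega=\pm1$, and $\frac12$ otherwise. Then $B=B^+$, and planar duality gives $A=1/(2B^-)$. So \eqref{eq:conditional} is proportional to $(tB^-,\,1-t,\,tB^+)$. It follows that $\omega\mapsto-\omega$ exchanges $\phi_n^+$ and $\phi_n^-$, and hence preserves $\phi$.

For the coding, give each edge an independent Poisson clock on $(-\infty,0]$ with independent uniform marks. At a ring, update the edge by applying the quantile function of \eqref{eq:conditional} to the mark. These updates preserve the order between configurations. Let $\omega^{n,\pm}$ be the state at time $0$ when we start from the constant $\pm1$ at time $-n$ and update only the edges of $E_n$. Then $\omega^{n,+}$ decreases in $n$, $\omega^{n,-}$ increases in $n$, and $\omega^{n,-}\le\omega^{n,+}$.

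The law of $\omega^{n,+}$ dominates $\phi_n^+$. For $m\le n$, it is dominated by the law of the dynamics on $E_m$ run for time $n$, which tends to $\phi_m^+$ as $n\to\infty$. So $\lim_n\omega^{n,+}$ has law $\phi^+$, and similarly $\lim_n\omega^{n,-}$ has law $\phi^-$. These limits are ordered and have the same law, so they agree almost surely. By monotonicity, the common limit does not depend on the center of the boxes, and is thus translation-equivariant. Its value at $e$ is known at the first $n$ for which $\omega^{n,+}_e=\omega^{n,-}_e$.
\end{proof}

\subsection{Finiteness of the clusters}

\begin{lemma}\label{lem:finite}
Under $\phi$, the graphs $\{\omega=1\}$ and $\{\omega=-1\}$ almost surely have only finite components.
\end{lemma}

\begin{proof}
By the symmetry of $\phi$, it suffices to consider vertex clusters. Suppose that an infinite vertex cluster exists with positive probability. As $\phi$ is a factor of i.i.d., it is ergodic, so one exists almost surely. We work in an aligned equilibrium measure.

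\smallskip\noindent\textbf{Step 1: All face clusters are finite.}
By Lemma~\ref{lem:identity},
\[ 0=\E[(1+\omega_e)s_v\tau_f]=\E\big[(1+\omega_e)\1_{\{v\text{ and }f\text{ lie in infinite clusters}\}}\big]. \]
Suppose that there are infinite face clusters too. Some box then meets infinite clusters of both kinds with positive probability. By \eqref{eq:conditional}, we can set $\omega=1$ on all edges of a larger box at a bounded cost in probability. This makes the last expectation positive, which is a contradiction.

\smallskip\noindent\textbf{Step 2: Every face is surrounded by a cycle of $Y$.}
By Step 1, $\tau$ is obtained from $\omega$ by independent uniform spins on finite clusters. Its law is therefore ergodic and invariant under $\tau\mapsto-\tau$. On the other hand, $Y$ is an even subgraph of $G(\kappa)$, whose components are finite. So $Y$ is an edge-disjoint union of finite cycles, and all faces that are surrounded by no cycle of $Y$ have the same spin. If such faces existed, their spin would be a translation-invariant function of $\tau$ which changes sign with $\tau$. This is impossible for an ergodic symmetric law.

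\smallskip\noindent\textbf{Step 3: Conclusion.}
By Step 2, $f$ is almost surely surrounded by a cycle of $G(\kappa)$. Choose such a cycle as a function of $\kappa$. Flipping $\tau$ inside it preserves the weights of the wall model, for which $(\kappa,\tau)$ is a Gibbs measure. Hence $\E[\tau_f\mid\kappa]=0$, and so $\E[\tau_fI]=0$. But \eqref{eq:identity} and Step 1 give
\[ 3\,\E[\tau_fI]=\E[(1+\omega_e)(\tau_f+o_es_v)]=o_e\,\E\big[(1+\omega_e)\1_{\{v\text{ lies in an infinite cluster}\}}\big]. \]
The right side is nonzero, by the modification used in Step 1. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Take a periodic Gibbs measure of the spin model, and add $\omega$ according to \eqref{eq:omega}. By Lemma~\ref{lem:unique}, the law of $\omega$ is $\phi$, which is a finitary factor of i.i.d.

The walls $Y$ form an even subgraph of $\{\omega=-1\}$. Flipping $\tau$ inside a cycle of this graph preserves the weights \eqref{eq:omega}. By the Gibbs property and Lemma~\ref{lem:finite}, given $\omega$, the set $Y$ therefore consists of independent uniform even subgraphs of the finite components of $\{\omega=-1\}$.

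Given $(\omega,\tau)$, the spins $s$ are independent and uniform on the vertex clusters, which are also finite. For each vertex cluster $C$, let $(v_C,f_C)$ be its lexicographically first corner. The corner spins $b_{v_C,f_C}$ are then independent and uniform given $(\omega,Y)$. For every other corner $(v,f)$ with $v\in C$,
\[ b_{v,f}=b_{v_C,f_C}\,\tau_{f_C}\tau_f, \]
and $\tau_{f_C}\tau_f$ is given by the parity of the number of edges of $Y$ crossed by a dual path from $f_C$ to $f$.

We have thus obtained $b$ from $\omega$ by making independent uniform choices on finite components. This procedure is finitary, and it does not depend on the Gibbs measure we started from.
\end{proof}

\section{The zero-temperature limit}\label{sec:limit}

It remains to show that $\mu_\beta\to\mu$. Here we use that $\mu$ is the only translation-invariant measure of maximal entropy on proper $3$-colorings, and that it is Bernoulli; see~\cite{RS}, where the former is attributed to~\cite{She,CPST}.

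Regard $\mu$ as a measure on tile configurations without mismatches, and let $m_\beta$ be the expected number of mismatches per vertex under $\mu_\beta$. The variational principle gives
\[ h(\mu_\beta)-\beta m_\beta\ge h(\mu). \]
Hence $m_\beta\le(\log18)/\beta$ and $h(\mu_\beta)\ge h(\mu)$. Entropy is upper semicontinuous, so any limit point $\nu$ of $\mu_\beta$ is supported on proper colorings and has maximal entropy.

The translations of the tiles form a subgroup of index two among the translations of the lattice of midpoints. The average of $\nu$ and one translate of $\nu$ is therefore a translation-invariant measure of maximal entropy, and so it equals $\mu$. Being Bernoulli, $\mu$ is ergodic under the subgroup. Thus $\nu=\mu$, which completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}
\bibitem{BS} J. van den Berg and J. E. Steif, \emph{On the existence and nonexistence of finitary codings for a class of random fields}, Ann. Probab. 27 (1999).
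\bibitem{CJS} J. Cardy, J. L. Jacobsen and A. D. Sokal, \emph{Unusual corrections to scaling in the 3-state Potts antiferromagnet on a square lattice}, J. Stat. Phys. 105 (2001).
\bibitem{CPST} N. Chandgotia, R. Peled, S. Sheffield and M. Tassy, \emph{Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$}, Comm. Math. Phys. 387 (2021).
\bibitem{DMNS} E. Domany, D. Mukamel, B. Nienhuis and A. Schwimmer, \emph{Duality relations and equivalences for models with $O(N)$ and cubic symmetry}, Nuclear Phys. B 190 (1981).
\bibitem{DHLRR} H. Duminil-Copin, M. Harel, B. Laslier, A. Raoufi and G. Ray, \emph{Logarithmic variance for the height function of square-ice}, Comm. Math. Phys. 396 (2022).
\bibitem{DKLM} H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, \emph{Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$}, arXiv:2603.06268.
\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., de Gruyter, 2011.
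\bibitem{GJMP} L. A. Goldberg, M. Jalsenius, R. Martin and M. Paterson, \emph{Improved mixing bounds for the anti-ferromagnetic Potts model on $\Z^2$}, LMS J. Comput. Math. 9 (2006).
\bibitem{GJ} G. Grimmett and S. Janson, \emph{Random even graphs}, Electron. J. Combin. 16 (2009).
\bibitem{HJL} O. H\"aggstr\"om, J. Jonasson and R. Lyons, \emph{Coupling and Bernoullicity in random-cluster and Potts models}, Bernoulli 8 (2002).
\bibitem{HS} M. Harel and Y. Spinka, \emph{Finitary codings for the random-cluster model and other infinite-range monotone models}, Electron. J. Probab. 27 (2022).
\bibitem{JS} J. L. Jacobsen and H. Saleur, \emph{The antiferromagnetic transition for the square-lattice Potts model}, Nuclear Phys. B 743 (2006).
\bibitem{MS} O. A. McBryan and T. Spencer, \emph{On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. 53 (1977).
\bibitem{NNS} M. P. M. den Nijs, M. P. Nightingale and M. Schick, \emph{Critical fan in the antiferromagnetic three-state Potts model}, Phys. Rev. B 26 (1982).
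\bibitem{OF} E. O'Brien and P. Fendley, \emph{Self-dual $S_3$-invariant quantum chains}, arXiv:1912.09464.
\bibitem{OAI} OpenAI, \emph{The Gaussian free field limit of the balanced six-vertex model with variance multiplier $1/\arcsin(c/2)$}, preprint, 2026.
\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987).
\bibitem{PV} C.-E. Pfister and Y. Velenik, \emph{Random-cluster representation of the Ashkin--Teller model}, J. Stat. Phys. 88 (1997).
\bibitem{RS} G. Ray and Y. Spinka, \emph{Proper $3$-colorings of $\Z^2$ are Bernoulli}, arXiv:2004.00028.
\bibitem{RS2} G. Ray and Y. Spinka, \emph{Finitary codings for gradient models and a new graphical representation for the six-vertex model}, Random Structures Algorithms 61 (2022).
\bibitem{Ruelle} D. Ruelle, \emph{Thermodynamic formalism}, 2nd ed., Cambridge University Press, 2004.
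\bibitem{Ryan} K. Ryan, \emph{The spin-1/2 Heisenberg XXZ chain and the Lorentz mirror model with loop weight 2}, arXiv:2608.21306.
\bibitem{SS} J. Salas and A. D. Sokal, \emph{The three-state square-lattice Potts antiferromagnet at zero temperature}, J. Stat. Phys. 92 (1998).
\bibitem{She} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).
\bibitem{VOF} E. Vernier, E. O'Brien and P. Fendley, \emph{Onsager symmetries in $U(1)$-invariant clock models}, J. Stat. Mech. (2019).
\bibitem{WSK} J.-S. Wang, R. H. Swendsen and R. Koteck\'y, \emph{Antiferromagnetic Potts models}, Phys. Rev. Lett. 63 (1989).
\end{thebibliography}

\end{document}
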